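\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title[The reduction of the prime graph question]
{On the Reduction of the Prime Graph Question to Almost Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kimmerle and Konovalov, a finite group $G$ has the same prime
graph as the normalised unit group of $\Z G$ whenever the corresponding
statement is true for all almost simple quotients of $G$. This note gives a
short self-contained proof. An eigenspace in $\C G$ of a unit of order $pq$
affords a character of degree $|G|/pq$, and the theorem is obtained by summing
this character over a normal subgroup. Neither partial augmentations nor power
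congruences are used.
\end{abstract}

\maketitle

\section{Introduction}

For a group $H$ let $\Pi(H)$ be its prime graph. It has a vertex for each prime
which occurs as an element order in $H$, and an edge between $p \neq q$ when
$pq$ occurs as well. Throughout, $G$ is a finite group and $V(\Z G)$ is the
group of units of augmentation $1$ in its integral group ring. The graph
$\Gamma(\Z G) = \Pi(V(\Z G))$ is called the Gruenberg--Kegel graph of $\Z G$.
It contains $\Pi(G)$ because $G \leq V(\Z G)$.

\vskip1em
We say that (PQ) holds for $G$ if $\Gamma(\Z G) = \Pi(G)$. Whether this is
always so is the prime graph question. It arose as a weakening of the first
Zassenhaus conjecture, which has since been disproved \cite{EM}. For soluble
groups (PQ) was established in \cite{Ki}, and Hertweck \cite{HwSol} extended
this to torsion units of any order by means of Weiss' theorem on permutation
lattices. For general $G$, Kimmerle and Konovalov \cite[Theorem 2.1]{KK} proved
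that it suffices to consider the almost simple quotients of $G$. Much of the
later work on the question builds on their theorem, see the survey \cite{MdR}.

\vskip1em
The main step in \cite{KK} concerns a unit $u$ of order $pq$ and its image
$\bar u$ modulo a normal subgroup. The coefficients of $u$, $\bar u$ and $u^q$
are sorted by the orders of the group elements. The resulting sums are
evaluated with the Berman--Higman theorem and the vanishing theorem for partial
augmentations \cite[Theorem 2.7]{MRSW}. They are then compared through a
congruence for $q$-th powers modulo $[\Z G,\Z G] + q\Z G$, a technique of Cohn
and Livingstone \cite{CL}. We know of no other proof. The analogous reduction
for the N-prime graph \cite[Theorem A]{PRV} is equivalent to the theorem of
\cite{KK} by \cite{Ve}, but its proof quotes that theorem.

\vskip1em
In Section 2 this step is replaced by a class equation. For a primitive $pq$-th
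root of unity $\zeta$, the $\zeta$-eigenspace of $u$ in $\C G$ is a right ideal
of dimension $|G|/pq$. If the order of $u$ drops modulo $N$, then the character
of this ideal sums to zero over $N$. But if $q \nmid |N|$ and $G$ has no element
of order $pq$, then the identity is the only class whose contribution is not
divisible by the order of a Sylow $q$-subgroup of $G$. So the sum cannot be
zero. The two properties of the character which are needed have short classical
proofs. These are included, so that no result on units of group rings has to be
quoted.

\vskip1em
Section 3 records what the argument gives for a single edge and for units of
arbitrary order. The verification of (PQ) for particular almost simple groups,
as carried out in \cite[Section 3]{KK} for orders with three prime divisors, is
a separate task and is not considered here.

\section{The reduction to almost simple quotients}

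A finite group $X$ is almost simple if it has a non-abelian simple normal
subgroup $S$ with $C_X(S) = 1$, so that $X$ lies between ${\rm Inn}(S)$ and
${\rm Aut}(S)$. This section is devoted to the proof of the following theorem.

\begin{theorem}[Kimmerle--Konovalov] \label{reduce}
If {\rm (PQ)} holds for every almost simple quotient of the finite group $G$,
then {\rm (PQ)} holds for $G$.
\end{theorem}

Let $u \in V(\Z G)$ have finite order $n$ and fix a primitive $n$-th root of
unity $\zeta \in \C$. Left multiplication by the idempotent
$e = \frac1n \sum_{i=0}^{n-1} \zeta^{-i}u^i$ projects $\C G$ onto the right
ideal
\[
  W = e\,\C G = \{\, w \in \C G \mid uw = \zeta w \,\}.
\]
Denote by $\chi$ the character of $G$ acting on $W$ by right multiplication.

\begin{prop} \label{char}
With this notation the following holds.
\begin{itemize}
\item[(a)] $\chi(1) = |G|/n$. In particular $n$ divides $|G|$.
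\item[(b)] $\chi(g) = 0$ if the order of $g \in G$ is divisible by a prime $r$
which does not divide $n$.
\end{itemize}
\end{prop}

{\bf Proof.} (a) Left multiplication by $a \in \C G$ has trace $|G|\,a_1$ on
$\C G$, where $a_1$ is the coefficient of $1$ in $a$. For $a = u^i$ with
$0 < i < n$ this map has finite order, and it is not scalar because $a \neq 1$
has augmentation $1$. So its trace has absolute value less than $|G|$, and the
integer $a_1$ is zero. Hence $e_1 = 1/n$, and the projection onto $W$ has trace
$|G|/n$.

(b) Write $g = xy = yx$, where $x \neq 1$ is an $r$-element and $y$ has order
prime to $r$. Adjoin the $|G|$-th roots of unity to $\Z$ and let $R \subset \C$
be the localisation of this ring at a maximal ideal containing $r$. Then $RG$
contains $e$ and each primitive idempotent $f$ of $\C\langle y\rangle$. As $f$
commutes with $x$, the module $eRGf$ is a direct summand of the free right
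$R\langle x\rangle$-module $RG$. The ring $R\langle x\rangle$ is local, being
the group ring of an $r$-group over a local ring of residue characteristic $r$.
So $eRGf$ is free over $R\langle x\rangle$, and $x$ has trace $0$ on
$\C \otimes_R eRGf = Wf$. Since $y$ acts on $Wf$ as a scalar, $g$ has trace $0$
on $Wf$ as well. Finally $W$ is the direct sum of the spaces $Wf$. \qed

\begin{prop} \label{order}
Let $p \neq q$ be primes such that $G$ has no element of order $pq$, and let $N$
be a normal subgroup of $G$ with $pq \nmid |N|$. If $u \in V(\Z G)$ has order
$n = pq$, then so has its image in $V(\Z[G/N])$.
\end{prop}

{\bf Proof.} Suppose that the image has order $m < n$. The element
$s = \sum_{g \in N} g$ is central and is annihilated by the kernel of
$\Z G \to \Z[G/N]$, so $u^m s = s$. For $w \in W$ this gives
$\zeta^m ws = u^m ws = ws$. Thus $Ws = 0$, and taking the trace of $s$ on $W$ we
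get $\sum_{g \in N} \chi(g) = 0$. Let $T$ be a set of representatives of those
conjugacy classes of $G$ in $N \setminus \{1\}$ on which $\chi$ is not zero.
Collect the terms by classes and divide by $|G|$. By Proposition \ref{char}(a)
the result is
\begin{equation} \label{class}
  \frac{1}{n} + \sum_{g \in T} \frac{\chi(g)}{|C_G(g)|} = 0 .
\end{equation}
Character values are algebraic integers. Hence $n$ divides the least common
multiple of the numbers $|C_G(g)|$, $g \in T$ (which is $1$ if $T$ is empty).

By symmetry we may assume that $q \nmid |N|$. We have just seen that some
$g \in T$ has a centraliser of order divisible by $q$. By Proposition
\ref{char}(b), $g$ is a non-trivial $p$-element. So a power of $g$ of order $p$
commutes with an element of order $q$. Their product has order $pq$, a
contradiction. \qed

\vskip1em

{\bf Proof of Theorem \ref{reduce}.} By Proposition \ref{char}(a) and Cauchy's
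theorem, $\Gamma(\Z G)$ and $\Pi(G)$ have the same vertices. Suppose that
$u \in V(\Z G)$ has order $pq$, where $p \neq q$ are primes, and that $G$ has no
element of this order. Then no quotient of $G$ has such an element. Choose a
quotient $X$ of least order such that the image of $u$ in $V(\Z X)$ still has
order $pq$. Then $X \neq 1$, and (PQ) fails for $X$. By Proposition \ref{order},
applied to $X$, every non-trivial normal subgroup of $X$ has order divisible by
$pq$.

As $X$ has no element of order $pq$, two subgroups of order divisible by $pq$
cannot centralise each other. A minimal normal subgroup $S$ of $X$ is a direct
product of isomorphic simple groups, each of order divisible by $pq$. So there
is only one factor, and it is non-abelian. For the same reason the normal
subgroup $C_X(S)$ is trivial. Thus $X$ is almost simple, contrary to the
hypothesis. \qed

\vskip1em

{\bf Remarks.} The sources of the ingredients are as follows. The proof of
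Proposition \ref{char}(a) is the trace argument of Berman \cite{Ber} and Higman
\cite{Hig}, followed by the usual deduction that $n$ divides $|G|$. Part (b) is
an instance of Brauer's theorem that characters of projective lattices vanish on
$r$-singular elements (cf.\ \cite[Theorem 36]{Se}), with a standard proof. It
takes the place of \cite[Theorem 2.7]{MRSW}, and it is not needed in Proposition
\ref{order} when $N$ is a $p$-group. Zeros of such characters were applied to
torsion units by Hertweck \cite{HwBr,HwSol}. The multiplicities of the
irreducible constituents of $\chi$ are the eigenvalue multiplicities studied by
Luthar and Passi \cite{LP}.

The statement of Proposition \ref{order} is implicit in the proof of
\cite[Proposition 2.2]{KK}, and the closing argument on minimal normal subgroups
condenses the one given in \cite{KK}. The contribution of this note is the proof
of Proposition \ref{order} by equation \eqref{class}.

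\section{Single edges and further applications}

For a given pair of primes only one almost simple quotient matters, and it can
be described without reference to units.

\begin{prop} \label{edge}
Let $p$ and $q$ be joined in $\Gamma(\Z G)$ but not in $\Pi(G)$. Let $K$ be the
largest normal subgroup of $G$ which has no composition factor of order
divisible by $pq$. Then $G/K$ is almost simple, and every unit of order $pq$ in
$V(\Z G)$ keeps its order in $V(\Z[G/K])$.
\end{prop}

{\bf Proof.} The subgroup $K$ exists because its defining property passes to
products of normal subgroups. No chief factor of $G$ below $K$ has order
divisible by $pq$. So the assertion on units follows by applying Proposition
\ref{order} to these factors in turn. In particular $G/K \neq 1$. By the
maximality of $K$, every non-trivial normal subgroup of $G/K$ has order
divisible by $pq$. Now the second paragraph of the proof of Theorem \ref{reduce}
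shows that $G/K$ is almost simple. \qed

\vskip1em

This contains the result of \cite{Ki} on soluble groups.

\begin{cor}
Let $p \neq q$ be primes such that no composition factor of $G$ has order
divisible by $pq$. If $V(\Z G)$ has an element of order $pq$, then so has $G$.
In particular {\rm (PQ)} holds for soluble groups.
\end{cor}

{\bf Proof.} Otherwise Proposition \ref{edge} applies with $K = G$, but the
trivial group is not almost simple. \qed

\vskip1em

Equation \eqref{class} also gives information on units whose order is not a
product of two primes.

\begin{prop}
Let $N$ be a normal subgroup of $G$. Assume that $u \in V(\Z G)$ has finite
order $n$ and that its image in $V(\Z[G/N])$ has smaller order. Then for each
prime power $q^a > 1$ dividing $n$ there is an element $g \in N \setminus \{1\}$
such that $q^a$ divides $|C_G(g)|$ and every prime divisor of the order of $g$
divides $n$.
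\end{prop}

{\bf Proof.} The first paragraph of the proof of Proposition \ref{order} uses
only that the order of $u$ drops modulo $N$. It shows that $q^a$ divides
$|C_G(g)|$ for some $g \in T$. As $\chi(g) \neq 0$, the condition on the order
of $g$ follows from Proposition \ref{char}(b). \qed

\end{document}
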